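\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Every covering by planks has a dense core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang's theorem bounds from below the total width of planks that cover a convex body $K\subset\R^d$. We prove a bound that also takes the directions of the planks into account. For every covering, there is a subspace $E$ such that the planks whose normals are close to $E$ have total width at least $c\dim E/(\ell(K)\sqrt{\log d})$, where $\ell(K)$ is the Gaussian mean of the gauge of $K$. No symmetry is assumed. The proof uses a random walk that moves only while it is inside a plank.

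It follows that Bang's affine plank conjecture is true up to a factor $O(\log d)$, for every convex body, provided that the normals of the planks do not concentrate near a subspace. The conjecture in full generality is not settled here. We also show that total width $cd/\log d$ may be insufficient for a translative covering of the unit ball, so that the factor $d$ in a theorem of Kupavskii and Pach is almost optimal. Finally, for every isotropic collection of planks, we determine up to logarithmic factors the total width needed for a translative covering of the cube.
\end{abstract}

\section{Introduction}

A \emph{plank} of \emph{width} $w>0$ with unit \emph{normal} $u$ is a set of the form
$$P=\{x\in\R^d:\ |\ip{x}{u}-m|\le w/2\}.$$
Its \emph{relative width} $\rw_K(P)$ with respect to a convex body $K$ is $w$ divided by the width of $K$ in direction $u$. All collections of planks in this paper are finite, and all logarithms are natural.

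Answering a question of Tarski~\cite{Tar32}, Bang~\cite{Ban51} proved that planks covering $K$ have total width at least the minimal width of $K$. In the same paper, he proposed an affine invariant strengthening.

\begin{conj}[\cite{Ban51}]\label{conj1}
If the planks $P_1,\ldots,P_n$ cover a convex body $K$, then $\sum_i\rw_K(P_i)\ge1$.
\end{conj}

Ball~\cite{Bal91} confirmed this for centrally symmetric bodies; see~\cite{AkP26} for a short proof. Without symmetry, the conjecture is open even in the plane. Bakaev and Yehudayoff~\cite{BaY26} recently obtained the lower bound $2/(1+\sqrt d)$, improving on $2/(1+d)$. They use the fact that Bang's proof bounds the sum of the widths divided by the longest \emph{chords} of $K$ in the normal directions. Such a chord can be shorter than the corresponding width by a factor of order $\sqrt d$, already for the regular simplex. For more background, consult~\cite{BrMP05}, Section 3.4, and~\cite{Ver}.
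\medskip

In the opposite direction, Groemer~\cite{Gr81} and Makai and Pach~\cite{MaP83} asked how large the total width of a collection of planks must be in order to guarantee that they permit a \emph{translative covering} of the unit ball, that is, that suitable translates of them cover it. Kupavskii and Pach~\cite{KuP17} showed that for planks of width $\epsilon\le 1/2$, total width $O(d\log(1/\epsilon))$ is enough. In~\cite{KuP26}, they studied coverings in which the uncovered part has to stay connected.
\medskip

To make progress on lower bounds in either problem, one has to find an uncovered point in a prescribed body. The methods of Bang and Ball produce a point that is controlled in a Euclidean norm, or lies in a zonotope. We produce one that behaves, as far as convex sets are concerned, like a Gaussian vector. For a convex body $K\subset \R^d$ with the origin in its interior, put
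$$\|x\|_K=\inf\{t>0:\ x\in tK\},\qquad \ell(K)=\E\|G\|_K,$$
where $G$ is a standard Gaussian vector in $\R^d$. For instance, $\ell(K)\le\sqrt d$ for the unit ball, and $\ell(K)\le\sqrt{2\log(2d)}$ for the cube $[-1,1]^d$. We write $u\otimes u$ for the operator $x\mapsto\ip xu u$, and $\|\cdot\|$ for the operator norm. Our main result is the following.

\begin{thm}\label{thm1}
Let $K\subset\R^d$ be a convex body with the origin in its interior, covered by planks of widths $w_1,\ldots,w_n$ with unit normals $u_1,\ldots,u_n$. Then
\begin{equation}\label{eq:spectral}
\Big\|\sum_{i=1}^n w_i\,u_i\otimes u_i\Big\|\ \ge\ \frac{1}{54\,\ell(K)\sqrt{\log(ed)}}.
\end{equation}
Moreover, for every $0<\delta<1$, there is a linear subspace $E\ne\{0\}$ such that
\begin{equation}\label{eq:core}
\sum_{i:\ \dist(u_i,E)\le\delta} w_i\ \ge\ \frac{\delta^2\dim E}{54\,\ell(K)\sqrt{\log(ed)}}.
\end{equation}
\end{thm}

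We think of the planks counted in \eqref{eq:core} as a \emph{dense core} of the covering: each dimension of $E$ has to be paid for separately. For fixed $\delta$, the theorem is sharp up to a factor $O(\log d)$ for the ball, the cube and the simplex (see Section~\ref{sec5}).

A convex body is in \emph{L\"owner position} if the unit ball is the ellipsoid of smallest volume that contains it. Every convex body can be brought to this position by an affine map, which is unique up to an orthogonal transformation. Hence the following notion is affine invariant.

\begin{defi}
A collection of planks is \emph{$\kappa$-spread} with respect to $K$ if, after bringing $K$ to L\"owner position, the following holds for every linear subspace $E$. The planks whose normals are within distance $1/2$ of $E$ carry at most a $(\kappa\dim E/d)$-fraction of the total relative width.
\end{defi}

This condition restricts only the directions and the proportions of the widths. The number of planks and their positions are arbitrary.

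\begin{thm}\label{thm2}
Let the planks $P_1,\ldots,P_n$ cover a convex body $K\subset\R^d$.
\begin{enumerate}
\item[(i)] If they are $\kappa$-spread with respect to $K$, then $\sum_i\rw_K(P_i)\ge \dfrac1{864\,\kappa\log(ed)}$.
\item[(ii)] If some group of affine symmetries of $K$, whose linear parts act irreducibly on $\R^d$, permutes the planks up to translations, then $\sum_i\rw_K(P_i)\ge \dfrac1{216\log(ed)}$.
\end{enumerate}
\end{thm}

Thus, if Conjecture~\ref{conj1} fails by more than a logarithmic factor, then the normals in the counterexample must concentrate near a proper subspace. We do not rule out such counterexamples. On the other hand, Theorem~\ref{thm2} does cover directions in which the chord estimate loses a factor of order $\sqrt d$. For the simplex spanned by the standard basis of $\R^{d+1}$, with $d$ even, take the orthogonal projection of $(1,d^{-1/2},-d^{-1/2},\ldots,d^{-1/2},-d^{-1/2})$ to the hyperplane $\sum_j x_j=0$, together with its images under all permutations of the coordinates.
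\medskip

We turn to translative coverings. Our next theorem shows that the linear dependence on $d$ in the bound of Kupavskii and Pach is necessary, up to a factor $\log d$. In particular, if total width $C_d$ guarantees a translative covering of the unit ball, as conjectured in~\cite{MaP83}, then $C_d=\Omega(d/\log d)$.

\begin{thm}\label{thm3}
There is a constant $c>0$ such that for all sufficiently large $d$ and all $0<\epsilon\le1/d$, there exists a collection of at least $\dfrac{c\,d}{\epsilon\log d}$ planks of width $\epsilon$ in $\R^d$ that permits no translative covering of the unit ball.
\end{thm}

Call a collection of planks \emph{isotropic} if $\sum_iw_i\,u_i\otimes u_i$ is a multiple of the identity. For the cube, all isotropic collections turn out to have essentially the same threshold.

\begin{thm}\label{thm4}
Consider an isotropic collection of planks in $\R^d$, with widths in $[\epsilon,1]$ and total width $W$. It permits no translative covering of $[-1,1]^d$ if $W<d/(77\log(ed))$, and it permits one if $W>16\,d\log(5\sqrt d/\epsilon)$.
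\end{thm}

For comparison, if all coordinates of all normals are $\pm d^{-1/2}$, then Ball's theorem gives only $W\ge2\sqrt d$.
\medskip

Our argument borrows from several sources. The functions $|\ip x{u_i}-m_i|$ are the ingredients of the potential in Bang's lemma, but we use them one at a time, in a discrete version of Tanaka's formula for the local time of a martingale. Repairing one violated constraint at a time by a random step is in the spirit of Moser and Tardos~\cite{MoT10}. Testing against convex bodies through Gaussian vectors, and the use of martingales for this purpose, come from discrepancy theory~\cite{Bana98,LoM15,DGLN19}. Subspace conditions similar to spreadness appear in the work of Barthe~\cite{Bar98}.

Theorem~\ref{thm1} is proved in Section~\ref{sec2}, Theorem~\ref{thm2} in Section~\ref{sec3}, and Theorems~\ref{thm3} and~\ref{thm4} in Section~\ref{sec4}. Section~\ref{sec5} contains some remarks.

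\section{Proof of Theorem~\ref{thm1}}\label{sec2}

Write $P_i=\{x:\ |\ip x{u_i}-m_i|\le w_i/2\}$. We allow ourselves to cross $P_i$ in any direction $v_i$, not necessarily the normal one. Both parts of the theorem will follow from the next statement.

\begin{prop}\label{prop1}
Suppose that $P_1,\ldots,P_n$ cover $K$. Let $v_1,\ldots,v_n\in\R^d$ satisfy $\ip{u_i}{v_i}=1$ for every $i$, and put $V=\sum_iw_i\,v_i\otimes v_i$. Then
$$\|V\|\ge\frac1{54\,\ell(K)\sqrt{\log(ed)}}.$$
\end{prop}

Choosing $v_i=u_i$, we obtain \eqref{eq:spectral}. We first prove the proposition, and then deduce \eqref{eq:core} by optimizing the vectors $v_i$.

\subsection*{The random walk}

Set
$$q=\|V\|,\qquad s=\sqrt{2\log(ed)},\qquad \tau=(15sq)^2 .$$
Note that $s^2\ge2$. Since $|v_i|\ge1$, we have $w_i\le w_i|v_i|^2\le q$, and therefore
\begin{equation}\label{eq:step}
|w_iv_i|^2\le q^2\le\tau/450 .
\end{equation}

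Let $\xi_1,\xi_2,\ldots$ be independent uniform random signs. We define points $X_t$ and positive semidefinite operators $C_t$, starting with $X_0=0$ and $C_0=0$. Given $X_t$ and $C_t$, we proceed as follows.
\begin{enumerate}
\item If $X_t$ belongs to none of the planks, we stop, and we say that the walk has \emph{escaped}.
\item Otherwise, let $i$ be the smallest index with $X_t\in P_i$, and put $y_{t+1}=w_iv_i$. If $\|C_t+y_{t+1}\otimes y_{t+1}\|>\tau$, we stop, and we say that the walk has \emph{overflowed}.
\item If we have not stopped, we set
$$X_{t+1}=X_t+\xi_{t+1}y_{t+1},\qquad C_{t+1}=C_t+y_{t+1}\otimes y_{t+1},$$
and we say that this step is \emph{due to} $P_i$.
\end{enumerate}
Every step increases $\tr C_t$ by at least $\min_iw_i^2$, while $\tr C_t\le d\tau$. So the number $T$ of steps is bounded by a constant depending only on the data. Let $N_i$ be the number of steps due to $P_i$. Then
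\begin{equation}\label{eq:CT}
C_T=\sum_i (w_iN_i)\,w_i\,v_i\otimes v_i,\qquad\|C_T\|\le\tau .
\end{equation}

We will use a standard tail bound. Suppose that, for every $t$, the real number $b_t$ is determined by $\xi_1,\ldots,\xi_{t-1}$, and that $\sum_{t\le T}b_t^2\le\tau$ always holds. Then
\begin{equation}\label{eq:azuma}
\Pb\Big(\sum_{t\le T}\xi_tb_t>r\sqrt\tau\Big)\le e^{-r^2/2}\qquad(r>0).
\end{equation}
Indeed, as $\cosh z\le e^{z^2/2}$, the process $\exp\sum_{j\le t}(\lambda\xi_jb_j-\lambda^2b_j^2/2)$, stopped at $T$, is a supermartingale. It remains to apply Markov's inequality with $\lambda=r/\sqrt\tau$.

The key point is that no plank is responsible for many steps, however the other planks push the walk back into it.

\begin{lem}\label{lem1}
For every $i$ and every $r>0$, we have $\Pb(w_iN_i>4r\sqrt\tau)\le3e^{-r^2/2}$.
\end{lem}

\begin{proof}
Let $h(x)=|\ip x{u_i}-m_i|$. For $1\le t\le T$, write
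$$h(X_t)-h(X_{t-1})=a_t+\xi_tb_t,$$
where
\begin{align*}
a_t&=\tfrac12\big(h(X_{t-1}+y_t)+h(X_{t-1}-y_t)\big)-h(X_{t-1}),\\
b_t&=\tfrac12\big(h(X_{t-1}+y_t)-h(X_{t-1}-y_t)\big).
\end{align*}
Since $h$ is convex, $a_t\ge0$ for every step. If the step is due to $P_i$, then $h(X_{t-1})\le w_i/2$ and $\ip{y_t}{u_i}=w_i$, so that
$$a_t=w_i-h(X_{t-1})\ge w_i/2 .$$
Summing over $t$, we obtain
\begin{equation}\label{eq:tanaka}
\frac{w_iN_i}2\le h(X_T)-h(0)-\sum_{t\le T}\xi_tb_t\le\Big|\sum_{t\le T}\xi_t\ip{y_t}{u_i}\Big|-\sum_{t\le T}\xi_tb_t .
\end{equation}
We have $|b_t|\le|\ip{y_t}{u_i}|$ and $\sum_{t\le T}\ip{y_t}{u_i}^2=\ip{C_Tu_i}{u_i}\le\tau$. If $w_iN_i>4r\sqrt\tau$, then one of the two terms on the right-hand side of \eqref{eq:tanaka} exceeds $r\sqrt\tau$. Three applications of \eqref{eq:azuma} finish the proof.
\end{proof}

Lemma~\ref{lem1} bounds the coefficients in \eqref{eq:CT} by roughly $\sqrt\tau$. This gives a bound on $\|C_T\|$ that is better than the one we imposed.

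\begin{lem}\label{lem2}
The walk overflows with probability less than $1/2$.
\end{lem}

\begin{proof}
Put $Z_i=\max\{w_iN_i-4s\sqrt\tau,\,0\}$. By Lemma~\ref{lem1},
$$\E Z_i\le12\sqrt\tau\int_s^\infty e^{-r^2/2}\,dr\le\frac{12\sqrt\tau\,e^{-s^2/2}}s=\frac{12\sqrt\tau}{eds}.$$
According to \eqref{eq:CT}, in the positive semidefinite order we have
$$C_T\preceq4s\sqrt\tau\,V+\sum_iZ_i\,w_i\,v_i\otimes v_i .$$
Bound the norm of the last sum by its trace, and use $\sum_iw_i|v_i|^2=\tr V\le dq$. Since $s^2\ge2$ and $sq=\sqrt\tau/15$, we get
$$\E\|C_T\|\le q\sqrt\tau\Big(4s+\frac{12}{es}\Big)\le\Big(4+\frac6e\Big)sq\sqrt\tau<0.42\,\tau .$$
If the walk overflows, then $\|C_T\|>\tau-\tau/450$, by \eqref{eq:step}. By Markov's inequality, this has probability less than $0.43$.
\end{proof}

It remains to locate the endpoint of the walk. The following comparison with a Gaussian vector is a standard argument.

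\begin{lem}\label{lem3}
We have $\E\|X_T\|_K\le\sqrt{\pi\tau/2}\;\ell(K)$.
\end{lem}

\begin{proof}
Let $\gamma=\sqrt{\pi/2}$. For $x\in\R^d$ and $0\preceq C\preceq\tau I$, define
$$\Phi(x,C)=\E\big\|x+\gamma(\tau I-C)^{1/2}G\big\|_K .$$
The function $\|\cdot\|_K$ is convex, so $\Phi(x,C)\ge\|x\|_K$ by Jensen's inequality.

Suppose that $C+y\otimes y\preceq\tau I$. The vector $\gamma(\tau I-C)^{1/2}G$ has the same distribution as $\gamma gy+\gamma(\tau I-C-y\otimes y)^{1/2}G$, where $g$ is a standard normal variable independent of $G$. Write $g=\xi|g|$, where the sign $\xi$ is independent of $|g|$. Since $\gamma\,\E|g|=1$, Jensen's inequality with respect to $|g|$ yields
$$\Phi(x,C)\ge\E_\xi\,\Phi(x+\xi y,\;C+y\otimes y).$$
Thus $\Phi(X_t,C_t)$, stopped at $T$, is a supermartingale, and
$$\E\|X_T\|_K\le\E\,\Phi(X_T,C_T)\le\Phi(0,0)=\gamma\sqrt\tau\,\ell(K).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
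Assume that $q\,\ell(K)\sqrt{\log(ed)}<1/54$. By Lemma~\ref{lem3},
$$\E\|X_T\|_K\le15\sqrt\pi\;q\,\ell(K)\sqrt{\log(ed)}<\frac{15\sqrt\pi}{54}<\frac12 .$$
Hence $X_T\notin K$ with probability less than $1/2$. In view of Lemma~\ref{lem2}, with positive probability the walk escapes and $X_T\in K$. Then $X_T$ is an uncovered point of $K$, a contradiction.
\end{proof}

\subsection*{Finding the core}

Fix $0<\delta<1$. For a linear subspace $E$, let $W(E)$ be the total width of the planks with $\dist(u_i,E)\le\delta$. Note that $W(\{0\})=0$. Put
$$a=\max_{E\ne\{0\}}\frac{W(E)}{\dim E}.$$
The maximum exists, because the ratio takes only finitely many values. Inequality \eqref{eq:core} is an immediate consequence of Proposition~\ref{prop1} and the following lemma.

\begin{lem}\label{lem4}
The infimum of $\big\|\sum_iw_i\,v_i\otimes v_i\big\|$ over all $v_1,\ldots,v_n$ with $\ip{u_i}{v_i}=1$ is at most $a/\delta^2$.
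\end{lem}

\begin{proof}
For $v=(v_1,\ldots,v_n)$, let $f(v,D)=\sum_iw_i\ip{Dv_i}{v_i}$. The norm in question is the maximum of $f(v,D)$ over the compact convex set of positive semidefinite operators $D$ of trace $1$. The function $f$ is convex in $v$ and linear in $D$. By the minimax theorem~\cite{Sio58}, it suffices to prove that
\begin{equation}\label{eq:dual}
\inf_vf(v,D)\le\frac a{\delta^2}\tr D
\end{equation}
for every positive semidefinite $D$. As $f(v,D)\le f(v,D+\eta I)$ for $\eta>0$, we may assume that $D$ is positive definite.

Put $t_i=1/\ip{D^{-1}u_i}{u_i}$ and $v_i=t_iD^{-1}u_i$. Then $\ip{u_i}{v_i}=1$ and $f(v,D)=\sum_iw_it_i$. Let $e_1,\ldots,e_d$ be an orthonormal eigenbasis of $D$, with eigenvalues $\lambda_1,\ldots,\lambda_d$. For $\lambda>0$, let $E_\lambda$ be the span of the vectors $e_k$ with $\lambda_k>\lambda$. We have
$$\dist(u_i,E_\lambda)^2=\sum_{k:\ \lambda_k\le\lambda}\ip{u_i}{e_k}^2\le\lambda\ip{D^{-1}u_i}{u_i}=\frac\lambda{t_i}.$$
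So $\dist(u_i,E_\lambda)\le\delta$ whenever $\lambda\le\delta^2t_i$. Consequently,
$$\delta^2\sum_iw_it_i=\int_0^\infty\sum_{i:\ \lambda\le\delta^2t_i}w_i\;d\lambda\le\int_0^\infty W(E_\lambda)\,d\lambda\le a\int_0^\infty\dim E_\lambda\,d\lambda=a\tr D,$$
which proves \eqref{eq:dual}.
\end{proof}

This completes the proof of Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

We may assume that $K$ is in L\"owner position. Then the width of $K$ is at most $2$ in every direction, so
\begin{equation}\label{eq:rw}
\rw_K(P_i)\ge w_i/2 .
\end{equation}
By John's theorem~\cite{Joh48}, there exist $m\le d(d+3)/2$ unit vectors $z_1,\ldots,z_m\in K$ and positive numbers $c_1,\ldots,c_m$ such that
$$\sum_kc_kz_k=0,\qquad\sum_kc_k\,z_k\otimes z_k=I .$$
Taking traces, we see that $\sum_kc_k=d$. We will use the well-known fact that for unit vectors $z_1,\ldots,z_m$,
\begin{equation}\label{eq:max}
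\E\max_k\ip G{z_k}\le\sqrt{2\log m}.
\end{equation}

\begin{lem}\label{lem5}
The origin is an interior point of $K$, and $\ell(K)\le2d\sqrt{\log(ed)}$.
\end{lem}

\begin{proof}
The first identity above shows that $0\in K$. Given $x\in\R^d$, let $t=\max_k\ip{-x}{z_k}$. The two identities imply that
$$x=\sum_kc_k\big(\ip x{z_k}+t\big)z_k .$$
The coefficients are nonnegative, and their sum is $td$. Hence $\|x\|_K\le d\max_k\ip{-x}{z_k}\le d|x|$. Now apply \eqref{eq:max}, noting that $m\le(ed)^2$.
\end{proof}

To prove (i), apply \eqref{eq:core} with $\delta=1/2$. By Lemma~\ref{lem5} and \eqref{eq:rw}, we obtain a subspace $E\ne\{0\}$ with
$$\frac{\dim E}{864\,d\log(ed)}\le\sum_{i:\ \dist(u_i,E)\le1/2}\rw_K(P_i)\le\frac{\kappa\dim E}d\sum_i\rw_K(P_i),$$
as required.

For (ii), observe that every affine symmetry of $K$ preserves the smallest ellipsoid containing $K$, and is therefore an orthogonal map. The symmetric operator $Q=\sum_iw_i\,u_i\otimes u_i$ commutes with the given group, so its eigenspaces are invariant. By irreducibility, $Q=(W/d)I$, where $W=\sum_iw_i$. Now \eqref{eq:spectral} and Lemma~\ref{lem5} give $W\ge1/(108\log(ed))$, and we finish by \eqref{eq:rw}.\qed

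\section{Proofs of Theorems~\ref{thm3} and~\ref{thm4}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The normals in our construction have a large common component. We use this component to get away from most of the planks, and we apply Theorem~\ref{thm1} to the remaining ones.

Choose a prime $p\ge3$ with $\frac12\sqrt{d-1}\le p\le\sqrt{d-1}$. Identify $\R^{p^2}$ with the space of real functions on $\mathbb F_p^2$. For each polynomial over $\mathbb F_p$ of degree at most $2$, take the indicator function of its graph, divided by $\sqrt p$. We obtain a set $F$ of $p^3$ unit vectors. Two different graphs share at most two points, so $0\le\ip f{f'}\le2/p$ for distinct $f,f'\in F$.

We claim that a subspace $E\subset\R^{p^2}$ of dimension $k\le p^2/16$ is within distance $1/2$ of at most $4k$ vectors of $F$. Indeed, suppose that there are $m\geq 1$ such vectors. Let $A$ be the sum of the corresponding operators $f\otimes f$, and let $\Pi$ be the orthogonal projection to $E$. By the Cauchy--Schwarz inequality,
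$$\Big(\frac{3m}4\Big)^2\le(\tr\Pi A)^2\le k\tr A^2\le k\Big(m+\frac{4m^2}{p^2}\Big)\le km+\frac{m^2}4 .$$
Thus $m\le16k/5$, which proves the claim.

Let $c>0$ be a small constant, and let $n=\lceil cd/(\epsilon\log d)\rceil$. If $d$ is large, then $n\ge p^3$, and the total width $W=n\epsilon$ is at most $2cd/\log d$. Choose $f_1,\ldots,f_n\in F$, using each element of $F$ at most $2n/p^3$ times. Write the points of $\R^d$ as $(y,t,z)$, where $y\in\R^{p^2}$, $t\in\R$ and $z\in\R^{d-p^2-1}$. Consider the planks of width $\epsilon$
$$P_i=\{(y,t,z):\ |\ip y{f_i}+t-m_i|\le\epsilon/\sqrt2\},$$
and suppose that for some choice of $m_1,\ldots,m_n$ they cover the unit ball.

By averaging, we can fix $t\in[-1/2,1/2]$ such that the set $S=\{i:\ |t-m_i|\le2/p\}$ has at most $4n/p$ elements. Let
$$K=\{y\in\R^{p^2}:\ |y|\le1/2,\ \ |\ip yf|\le1/p\ \text{ for all }f\in F\}.$$
The set $K\times\{t\}\times\{0\}$ lies in the unit ball. It is disjoint from $P_i$ for every $i\notin S$, because $\epsilon\le1/p$. Hence $K$ is covered by planks in $\R^{p^2}$ of width $\sqrt2\,\epsilon$, with normals $f_i$, $i\in S$. By \eqref{eq:max},
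$$\ell(K)\le2p+p\sqrt{2\log(2p^3)}=O(p\sqrt{\log p}).$$
Apply \eqref{eq:core} with $\delta=1/2$. We get a subspace $E$ of dimension $k\ge1$ such that the number $M$ of indices $i\in S$ with $\dist(f_i,E)\le1/2$ satisfies
$$M\epsilon\ge\frac{c_1k}{p\log p},$$
where $c_1>0$ is an absolute constant. We distinguish two cases.

\smallskip
\textbf{Case A:} $k>p^2/16$. Then $M\le|S|\le4n/p$, and so $W\ge c_1p^2/(64\log p)$.

\smallskip
\textbf{Case B:} $k\le p^2/16$. By the claim, $M\le8kn/p^3$, and so $W\ge c_1p^2/(8\log p)$.

\smallskip
Since $p^2\ge(d-1)/4$, in both cases we contradict $W\le2cd/\log d$, provided that $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We have $\sum_iw_i\,u_i\otimes u_i=(W/d)I$. By \eqref{eq:max}, $\ell([-1,1]^d)\le\sqrt{2\log(ed)}$. Since $54\sqrt2<77$, the first statement follows from \eqref{eq:spectral}.

For the second one, we use a probabilistic version of the Rogers-type argument in~\cite{KuP17}. Choose $m_1,\ldots,m_n$ independently and uniformly from $[-3,3]$. Fix a point $x$ of the cube. As
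$$\sum_iw_i\ip x{u_i}^2=\frac Wd|x|^2\le W,$$
the planks with $|\ip x{u_i}|\le2$ have total width at least $3W/4$. For each of them, the inequality $|\ip x{u_i}-m_i|\le w_i/4$ holds with probability $w_i/12$. So the probability that it holds for no $i$ is at most $e^{-W/16}$.

Divide the cube into $N^d$ congruent cubes, where $N=\lceil4\sqrt d/\epsilon\rceil\le5\sqrt d/\epsilon$. By the assumption on $W$, we have $N^de^{-W/16}<1$. Hence, for some choice of $m_1,\ldots,m_n$, the center $x$ of every small cube satisfies $|\ip x{u_i}-m_i|\le w_i/4$ for some $i$. All points of that small cube are within distance $\epsilon/4\le w_i/4$ of $x$, so they belong to $P_i$.
\end{proof}

\section{Concluding remarks}\label{sec5}

\textbf{1.} For fixed $\delta$, Theorem~\ref{thm1} can be improved by at most a logarithmic factor. The unit ball is covered by the $d$ planks $|x_j|\le d^{-1/2}$, the cube by a single plank of width $2$, and the regular simplex in L\"owner position by $d+1$ planks of width $1/d$ placed along its facets. The left-hand side of \eqref{eq:spectral} is of order $d^{-1/2}$, $1$ and $d^{-1}$, respectively. The same orders bound the ratios $W(E)/\dim E$, since
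$$(1-\delta^2)\,W(E)\le\Big\|\sum_iw_i\,u_i\otimes u_i\Big\|\dim E .$$
For the ball, \eqref{eq:spectral} without the logarithm follows directly from Bang's lemma. We conjecture that the factor $\sqrt{\log(ed)}$ in Theorem~\ref{thm1} can be omitted for every $K$.
\smallskip

\textbf{2.} Inequality \eqref{eq:spectral} comes with a simple algorithm. Suppose that $q=\|\sum_iw_i\,u_i\otimes u_i\|$ is less than half of the right-hand side of \eqref{eq:spectral}. Enlarge every width to at least $q/n$, which at most doubles $q$, and run the walk with $v_i=u_i$. It ends at an uncovered point of $K$ with probability bounded away from zero. Taking expectations in \eqref{eq:tanaka}, we get $w_i\,\E N_i\le2\sqrt\tau$, so the expected number of steps is $O(n^2\sqrt{\log(ed)})$. The walk itself does not depend on $K$.
\smallskip

\textbf{3.} To remove the spreadness assumption from Theorem~\ref{thm2}, one has to deal with dense cores of small dimension. Escaping from such a core requires a long journey, during which the walk crosses the other planks many times, and Lemma~\ref{lem1} charges them for all of these crossings. It is natural to treat the core first and to ignore the other planks in the meantime. However, the later steps may lead back into the core, and we could not control this feedback with only a polylogarithmic loss.

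\end{document}
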